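# Real-analytic Handel–Miller representatives

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cantwell, Conlon and Fenley proved that an endperiodic surface homeomorphism is isotopic to a $C^\infty$ diffeomorphism preserving a $C^\infty$ Handel–Miller bilamination. Under the same hypotheses, we make both the map and the bilamination real-analytic. The map can also be made area-preserving if and only if there are no principal regions. We deduce an analytic transfer theorem. In contrast, when the entropy is positive, a representative preserving the *geodesic* laminations is never Lipschitz. If in addition the map is isometric near the ends, the geodesic laminations are not $C^1$.

## 1. Introduction

We keep the standing hypotheses of [CCF].

- $L$ is a connected surface, possibly nonorientable and possibly with boundary. It has finitely many ends, none with a neighborhood $S^1\times[0,\infty)$ or $[0,1]\times[0,\infty)$.
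- $L$ has a *standard* metric: complete hyperbolic, with geodesic boundary and no embedded half-planes.
- $f:L\to L$ is *endperiodic*: each end is attracting (positive) or repelling (negative) for a power of $f$.
- Each noncompact component of $\partial L$ joins a negative end to a positive end and has no periodic point, and $f$ is not isotopic to a translation.

Handel and Miller associate to $f$ two transverse geodesic laminations $\Lambda_\pm$. A *Handel–Miller bilamination* is the image of $(\Lambda_+,\Lambda_-)$ under a homeomorphism isotopic to the identity. This agrees with the axiomatic definition in [CCF, §10]. A *Handel–Miller representative* is an endperiodic map that is isotopic to $f$, has the same positive and negative ends, and preserves such a bilamination.

The *core* is the intersection of the two laminations. The *stretch factor* $\lambda(f)\ge1$ is the exponential of the topological entropy on the core.

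A bilamination is $C^r$, for $1\le r\le\omega$, if it is covered by $C^r$ charts in which one lamination consists of vertical segments and the other of horizontal segments. A single $C^r$ lamination is defined likewise. Throughout, "analytic" means real-analytic, and area densities are positive.

### Previous results

The two main theorems of [CCF] are as follows.

**Smoothing Theorem** [CCF, Theorem 11.1]. *The map $f$ has a $C^\infty$ Handel–Miller representative preserving a $C^\infty$ Handel–Miller bilamination.*

**Transfer Theorem** [CCF, §12]. *Let $\mathcal F,\mathcal F'$ be depth one foliations of a compact sutured manifold $M$, both transverse to a one-dimensional foliation $\mathcal L$. If $\mathcal L$ induces Handel–Miller monodromy for $\mathcal F$, then it does so for $\mathcal F'$, with laminations obtained by projecting along $\mathcal L$.*

Here $M$ is not a product and its boundary leaves have negative Euler characteristic. The foliations are smooth, transversely oriented and taut, with no Reeb annuli in the transverse boundary.

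To my knowledge, the Smoothing Theorem is still the best regularity result. Later work goes in other directions. Landry, Minsky and Taylor [LMT] give atoroidal maps spun pseudo-Anosov representatives, whose invariant foliations are singular. Landry and Tsang [LT] give combinatorial models. Hillen, Loving and Wu [HLW] determine which numbers occur as $\lambda(f)$. On compact surfaces, smooth and analytic models of pseudo-Anosov maps were constructed by Gerber–Katok [GK] and Gerber [Ge].

### New results

**Theorem A.** *Give $L$ any analytic structure. Then $f$ has a Handel–Miller representative $h$ that is an analytic diffeomorphism and preserves an analytic Handel–Miller bilamination. The core is a uniformly hyperbolic set for $h$.*

Principal regions are recalled in §2.

**Theorem B.**

*(a) Suppose there are no principal regions, and let $\lambda>\lambda(f)$. In Theorem A one can arrange that $h$ preserves an analytic area density $\omega$ on $L$. Moreover, near the core there are analytic bilaminated charts in which*
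$$\omega=|dx\,dy|,\qquad h(x,y)=(\pm x/\lambda+c,\ \pm\lambda y+d).$$

*(b) If there is a principal region, no Handel–Miller representative preserves a locally finite measure of full support.*

The authors of [CCF] expected that the geodesic laminations, and the maps preserving them, are generally not smooth, but left this open [CCF, §4.1.2 and §11]. We prove it.

**Theorem C.** *Suppose $\lambda(f)>1$, and let $K=\Lambda_+\cap\Lambda_-$.*

*(a) Let $h$ be a homeomorphism isotopic to $f$ that preserves the geodesic laminations $\Lambda_\pm$. Neither $h|K$ nor $h^{-1}|K$ is $\alpha$-Hölder for any $\alpha>1/\lambda(f)$.*

*(b) If $f$ is an isometry outside a compact set, then neither $\Lambda_+$ nor $\Lambda_-$ is a $C^1$ lamination.*

**Theorem D.** *Let $h$ be as in Theorem A. Let $M$ be its compactified mapping torus, with depth one foliation $\mathcal F$ and suspension foliation $\mathcal L$. Then $M$, $\mathcal F$ and $\mathcal L$ are analytic.*

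*Suppose $\mathcal F$, $\mathcal F'$ and $\mathcal L$ satisfy the hypotheses of the Transfer Theorem. Then the cohomology class of $\mathcal F'$ is represented by an analytic depth one foliation transverse to $\mathcal L$. Its monodromy is an analytic Handel–Miller representative with an analytic bilamination, and preserves an analytic area density if $h$ does.*

### Method

An analytic approximation of a smooth representative need not preserve any smooth bilamination. Instead we build an invariant analytic structure, and then use the uniqueness of analytic structures. Changing the structure is an idea also used by Berger [Be] for pseudo-rotations.

Our use of orbit spaces follows the theory of Smale diffeomorphisms [BL], and our Markov rectangles are adapted from [CCF, §11]. The mechanism of Theorem C(a) is related to [BS] and [Fa].

## 2. Facts used

We use the following from [CCF, §4, especially Theorem 4.54].

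**(H1)** There is an endperiodic $h_0$ isotopic to $f$, and there are disjoint closed subsurfaces $W^+$ and $W^-$, neighborhoods of the positive and negative ends respectively, with these properties. The sets
$$W^-_i=h_0^i(W^-),\qquad W^+_j=h_0^{-j}(W^+)$$
increase with $i$ and $j$, and leave every compact set as $i,j\to-\infty$. Their frontiers, called the negative and positive *junctures*, are compact, properly embedded geodesic 1-manifolds. Two juncture components of the same sign are disjoint or equal.

**(H2)** The escaping sets $U_\pm=\bigcup_iW^\pm_i$ are open, and $\Lambda_\pm=\operatorname{Fr}U_\mp$. The leaves of $\Lambda_\pm$ are unbounded and miss $\partial L$. The set $K=\Lambda_+\cap\Lambda_-$ is compact and nonempty.

Let $\Gamma_+$ be the union of $\Lambda_+$ and the negative junctures. It is a closed geodesic lamination in which the juncture components are isolated and accumulate exactly on $\Lambda_+$. Define $\Gamma_-$ symmetrically.

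**(H3)** Every homeomorphism isotopic to $f$ and preserving $\Lambda_\pm$ agrees with $h_0$ on $K$.

The *principal regions* are the components of $L\setminus\overline{U_+}$ and of $L\setminus\overline{U_-}$. The compact set $I=L\setminus(U_+\cup U_-)$ consists of the points with relatively compact orbit. Since $\partial L$ misses $\Lambda_\pm$, each component of $\partial L$ is contained in $I$ or disjoint from it.

We also use three classical facts.

**(S1)** A smooth structure near a closed subset of a surface extends over the surface. A homeomorphism of smooth surfaces is isotopic to a diffeomorphism, relative to a neighborhood of boundary components near which it is already one. See [Ha].

**(S2)** (Whitney, Morrey, Grauert; see [Hi, Ch. 2].) Smooth manifolds have compatible analytic structures, and analytic manifolds have analytic Riemannian metrics. Smooth functions and diffeomorphisms can be approximated by analytic ones in the strong $C^1$ topology. For diffeomorphisms that are products in analytic collars of the boundary, this follows by doubling and equivariant approximation [Il].

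Hence *every homeomorphism between analytic surfaces is isotopic to an analytic diffeomorphism*.

**(S3)** Suppose a convex geodesic quadrilateral in the interior of $L$ has two opposite sides in a geodesic lamination. Since geodesics form no bigons, the lamination meets it in chords joining the other two sides. Interpolating endpoints across the gaps extends these chords to a foliation by chords.

## 3. Extending analytic structures

The first lemma is a relative version, for surfaces, of the existence theorem in [KL].

**Lemma 1.** *Let $c$ be a finite union of disjoint circles in a closed surface $\Sigma$. Suppose a neighborhood of $c$ has an analytic structure, and possibly an analytic area density $\omega$. Then $\Sigma$ has an analytic structure, and an analytic area density, that agree with them near $c$.*

*Proof.* Extend the smooth structure over $\Sigma$, and choose a smooth metric that is analytic near $c$. Its isothermal coordinates form an analytic atlas. By elliptic regularity, this atlas agrees with the given structure near $c$.

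Extend $\omega$ smoothly. Choose an analytic density $\omega'$ that is $C^1$-close to it and has the same mass on each component. In isothermal coordinates write $(1-t)\omega+t\omega'=\rho_t|dx\,dy|$. The equation
$$u_{xx}+u_{yy}=\rho_1-\rho_0$$
is independent of the coordinates, and has a global solution because the masses agree.

As in Moser's argument [Mo], the flow $\varphi_t$ of $X_t=-\nabla u/\rho_t$ satisfies $\varphi_1^*\omega'=\omega$. The field $X_t$ is small, and by elliptic regularity it is analytic wherever $\omega$ is. So $\varphi_1$ is analytic near $c$. Pulling back the analytic structure by $\varphi_1$ makes $\omega$ analytic everywhere and changes nothing near $c$. ∎

**Lemma 2.** *Let $h$ be an endperiodic homeomorphism of a surface $S$ with finitely many ends, annular ends being allowed. Let $J$ be the set of points with relatively compact orbit. Assume that each component of $\partial S$ is contained in $J$ or disjoint from it.*

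*Suppose a neighborhood of $J$ has an analytic structure in which $h$ is a local analytic diffeomorphism near $J$. Then $S$ has an $h$-invariant analytic structure that agrees with it near $J$. An invariant analytic area density near $J$ extends at the same time.*

*Proof.* Choose disjoint closed neighborhoods $A^\pm$ of the positive and negative ends such that $h^{\pm1}A^\pm\subset A^\pm$ and the sets $h^{\pm k}A^\pm$ leave every compact set. The open sets
$$G_k=S\setminus(h^{-k}A^+\cup h^kA^-)$$
have compact closures decreasing to $J$. Fix $k$ so large that the hypotheses hold on $G_k$ and $G_k\cap\partial S\subset J$.

The times at which an orbit visits $G_k$ form an interval of integers. Therefore the translates of the structure on $G_k$ are compatible. They define an invariant structure on $G=\bigcup_m h^mG_k$.

Let $U$ be the open set of points escaping in both directions. The group generated by $h$ acts freely and properly on $U$, so $\Sigma=U/h$ is a surface.

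An orbit that misses $G_k$ passes directly from $h^kA^-$ to $h^{-k}A^+$. It thus meets $h^kA^-\cap h^{-k-1}A^+$. This set lies in $U$, and it is compact because it is closed and misses a neighborhood of each end. Hence $E=(S\setminus G)/h$ is a compact subset of $\Sigma$. It contains $\partial\Sigma$, and $\Sigma\setminus E$ has an analytic structure.

Choose a compact subsurface $\Sigma_0\subset\Sigma$ that is a neighborhood of $E$. Put the structure of a flat cylinder near each circle of $\partial\Sigma$. Thicken $\Sigma_0$ slightly, cap it off with discs, and apply Lemma 1. We obtain a structure on $\Sigma$ that agrees with the old one outside $\Sigma_0$. Lift it to $U$.

The preimage of $\Sigma_0$ is the union of the iterates of a compact subset of $U$, so it is closed in $S$. Its complement lies in $G$ and contains $S\setminus U$. Using the old structure on this complement and the lifted structure on $U$ proves the lemma. The same steps apply to the density. ∎

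**Lemma 3.** *Let $q$ be an interior periodic point of a surface homeomorphism $h$. Suppose that, for some analytic structure $\mathcal A_0$ near the orbit of $q$, the map $h$ is a local analytic diffeomorphism and $q$ is a hyperbolic sink or source. Then every invariant analytic structure $\mathcal A$ on the complement of the orbit extends invariantly over it.*

*Proof.* Let $p$ be the period. The quotient of a small punctured neighborhood of $q$ by $h^p$ is a torus or Klein bottle, and it inherits both structures. By (S2) it has a homeomorphism, isotopic to the identity, that is an analytic isomorphism from $\mathcal A$ to $\mathcal A_0$.

Lifting the isotopy gives a homeomorphism $\theta$ between punctured neighborhoods of $q$ that commutes with $h^p$. It therefore extends to a local homeomorphism fixing $q$. Use $\theta^*\mathcal A_0$ near $q$, and transport it along the orbit. ∎

## 4. Bands and nuclei

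Call arcs of $\Gamma_+$ *vertical* and arcs of $\Gamma_-$ *horizontal*. A *rectangle* is a disc with four convex corners whose sides are alternately vertical and horizontal. A *vertical strip* is a subrectangle of full height, and a *horizontal strip* is one of full width. Set
$$V(i,j)=L\setminus(\operatorname{int}W_i^-\cup\operatorname{int}W_j^+).$$
These are compact neighborhoods of $I$ decreasing to $I$, and $h_0V(i,j)=V(i+1,j-1)$.

**Lemma 4.** *There is $n$ such that the following hold for $i,j\ge n$.*

*(a) $V(i,j)$ is a surface with convex corners. Each boundary component is a circle of $\partial L$ or a polygon with alternately vertical and horizontal sides.*

*(b) Each non-rectangular component of $V(i,j)$ contains exactly one non-rectangular component of $V(i+1,j)$. The latter is obtained by trimming off rectangles along some vertical sides. The same holds for $V(i,j+1)$, with horizontal sides.*

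*Proof.* Consider the components of $\partial L$ that miss $I$, together with the geodesics that are juncture components of both signs. The latter form finitely many orbits of compact subsets of $U_+\cap U_-$. So the union of all these curves is closed and misses $I$. For large $i,j$ it misses $V(i,j)$, which is then a surface with geodesic sides and convex corners.

Define the *index* of such a surface as $\chi-\frac14\#\{\text{corners}\}$. The number of corners is even. By Gauss–Bonnet, a connected such surface is a rectangle, of index $0$, or has index at most $-\frac12$.

We obtain $V(i+1,j)$ by cutting $V(i,j)$ along $\operatorname{Fr}W_{i+1}^-$ and discarding some pieces, including the piece on one side of each cut. Index is additive under cutting. So the index of $V(i,j)$ is a nonpositive half-integer that is nondecreasing in $i$, and likewise in $j$. It is constant for large $i,j$, and from then on all discarded pieces are rectangles.

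Let $Y(i,j)$ be the union of the non-rectangular components. The closure of $Y(i,j)\setminus Y(i+1,j)$ consists of chains of rectangles glued along vertical sides. A chain has index $0$, so it is not a whole component of $Y(i,j)$. Thus each chain is a rectangle attached to $Y(i+1,j)$ along one or both vertical sides.

The number of chains attached along both sides is $\chi(Y(i+1,j))-\chi(Y(i,j))$. Hence $\chi(Y(i,j))$ is nondecreasing in $i$, and likewise in $j$. It is at most the number of components, which is at most twice the absolute value of the index. So it is eventually constant. This proves (b).

By (b), a boundary circle without corners persists for all larger $i,j$. It therefore lies in $I$, and so belongs to $\partial L$. This proves (a). ∎

Put $V=V(n,n)$. Let $C$ be a non-rectangular component of $V$, and $v$ a vertical side of $C$. Let $B_v$ be the closure of the union of the rectangles trimmed along $v$ in passing to $V(i,n)$, as $i\to\infty$. Some trimming occurs because $v\subset U_-$.

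The endpoints of the successive vertical sides move monotonically along horizontal sides of $C$. So these vertical sides converge to an arc of $\Gamma_+\setminus U_-=\Lambda_+$, the *inner side* of $B_v$. If two lifts of such sets $B_v$ shared an inner side, their union would be an entire lift of $C$, and $C$ would be a rectangle. Thus the $B_v$ are disjoint embedded rectangles.

Define $B_s$ symmetrically for each horizontal side $s$. Since there are no bigons, $B_v\cap B_s$ consists of one *corner rectangle* for each corner shared by $v$ and $s$. The rest of each $B_v$ or $B_s$ is a *side rectangle*.

The closure of $C$ minus all the $B_v$ and $B_s$ is a subsurface, which we call a *nucleus*. It is the intersection of the non-rectangular components of the $V(i,j)$ lying in $C$. So the union $N$ of the nuclei is invariant and lies in $I$. Its interior $O$ in $L$ misses $\overline{U_\pm}$. In particular, **if there are no principal regions, every component of $V$ is a rectangle.**

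The *vertical bands* are the rectangular components of $V$ and the $B_v$. They are disjoint. They contain $U_-\cap V$, and hence $\Gamma_+\cap V$. *Horizontal bands* are defined symmetrically.

Let $\mathcal D$ be the set of components of $V(n,n+1)$. An *edge* is a component $E$ of $D\cap B$, where $D\in\mathcal D$ and $B$ is a vertical band. There are three types.

1. $D$ is a horizontal strip of a rectangular component of $V$. Then $E=D$.
2. $D$ is a horizontal strip of some $B_s$. Then $E$ is one of the two end pieces of $D$.
3. $D$ is not a rectangle. Then $E=D\cap B_v$.

In the first two cases $h_0(D)$ is a vertical strip of a vertical band. In the third, $h_0(E)$ is a vertical strip adjacent to the inner side of a band $B_{v^+}$, where $v\mapsto v^+$ is a permutation.

So every edge $E$ is a horizontal strip of a vertical band $B$, and $h_0(E)$ is a vertical strip of a vertical band $B'$. Regard $E$ as an arrow from $B$ to $B'$ in a finite directed graph. A backward path $E_1,\dots,E_k$, in which $E_{m+1}$ ends where $E_m$ starts, determines a vertical *strip of level $k$*,
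$$h_0(E_1)\cap h_0^2(E_2)\cap\dots\cap h_0^k(E_k).$$
The bands are the strips of level $0$.

**Lemma 5.**

*(a) Along each infinite backward path the strips shrink to a single chord. This gives a bijection between infinite backward paths and chords of $\Lambda_+$ in vertical bands.*

*(b) Every other chord of $\Gamma_+$ in a vertical band is a side of a strip of some level.*

*(c) The spectral radius of the graph is $\lambda(f)$.*

*Proof.* (a) We argue as in [CCF, §9]. The intersection $S$ of the strips misses $U_-$, so its vertical sides lie in $\Lambda_+$. Suppose they are distinct.

Let $S_k$ be the intersection for the path shifted by $k$. Then $h_0^k(S_k)\supset S$ is a rectangle with vertical sides on the same leaves as those of $S$. Its top and bottom lie in $\operatorname{Fr}W^+_{n-k}$. Lift to the Poincaré disc. The tops and bottoms are geodesic segments leaving every compact set, so their Euclidean diameters tend to $0$. The two lifted leaves then share both endpoints, a contradiction.

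Conversely, a chord of $\Lambda_+$ in a vertical band lies in $V(n+1,n)$, so its preimage lies in a unique edge. Iterating gives its path.

(b) Such a chord lies in $\operatorname{Fr}W^-_{n+k}$ for some $k\ge0$. Its first $k$ preimages lie in edges, and the $k$-th lies in a vertical side of $V$.

(c) Itineraries map $K$ continuously to the space of bi-infinite paths. The backward half of a path determines a chord $P$ of $\Lambda_+$. The forward half determines a possibly degenerate horizontal strip $H$ that misses $U_+$. The top and bottom of $H$ lie in $\Lambda_-=\operatorname{Fr}U_+$, and its interior misses $\Lambda_-$. So the fiber $P\cap H\cap K$ has one or two points. Such a factor map preserves entropy [Bo]. ∎

Call an edge $E$ *full* if $h_0(E)$ is an entire band. By (a), no cycle consists of full edges.

## 5. The local model

Let
$$a(x)=x-\tfrac1{100}\,x\,(x^2-\tfrac14)(x^2-1).$$
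This map is odd, has $a'>0$ on $[-2,2]$, and has $a'<1$ on $[1,2]$. Its fixed points in $[0,2]$ are $0$, $\frac12$ and $1$, and all are hyperbolic. The points $0$ and $1$ attract, and $\frac12$ repels.

### Step 1: interval maps

Assign an interval $T_B$ to each vertical band $B$ as follows.

Put $T_{B_v}=[1,w_v]$, where $1$ corresponds to the inner side. Set $w_{v^+}=a(w_v)$ if the type 3 edge from $B_v$ is full, and $w_{v^+}=2$ otherwise. In the second case $a(w_v)<w_{v^+}$.

For a rectangular component $R$ of $V$, put $T_R=[0,w_R]$. For rectangular $D\in\mathcal D$, put $T_D=T_R$ if $D\subset R$. If instead $D\subset B_s$, and $v,v'$ are the sides adjacent to $s$, put $T_D=[-w_v,w_{v'}]$. We regard $T_{B_v}$, reflected, and $T_{B_{v'}}$ as the end intervals of this $T_D$. Set $w_R=|T_D|/2$ if $R=h_0(D)$, and $w_R=1$ otherwise.

These recursions are well founded because no cycle consists of full edges.

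For an edge $E$ from $B$ to $B'$ we now define $\xi_E:T_B\to T_{B'}$. For type 3 edges put $\xi_E=a$. For each rectangular $D$ with $h_0(D)\subset B'$, choose an affine contraction $\xi_D:T_D\to T_{B'}$ with the orientation dictated by $h_0$, and let the $\xi_E$ for $E\subset D$ be its restrictions.

We require the intervals $\xi_D(T_D)$, together with $[1,a(w_v)]$ when $B'=B_{v^+}$, to be disjoint and ordered like the corresponding strips of $B'$. We also require such an interval to contain an endpoint of $T_{B'}$ exactly when its strip contains the corresponding side. This is possible: unless $h_0(D)=B'$, the interval $\xi_D(T_D)$ may be as short as we like.

All the $\xi_E$ satisfy $0<|\xi_E'|<1$.

### Step 2: coordinates

Compare the strips of level $k$ in $B$ with the images of the maps $\xi_{E_1}\circ\dots\circ\xi_{E_k}$ in $T_B$. By induction on $k$, they have the same order and the same coincidences of endpoints with lower levels. Nested sequences shrink to a chord by Lemma 5, and to a point by contraction.

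Matching sides with endpoints therefore extends to an order isomorphism from the chords of $\Gamma_+\cap B$ onto a compact subset of $T_B$. By (S3), it extends across the gaps to a continuous function $x:B\to T_B$ whose level sets are chords. By construction,
$$x(h_0z)=\xi_E(x(z))\qquad\text{for }z\in E\cap\Gamma_+.\tag{1}$$

Apply Steps 1 and 2 to $h_0^{-1}$ and the horizontal bands. This gives numbers $w_s$ and a function $y$ on each horizontal band. For rectangular $D$ it gives an affine contraction $\eta_D$, which models the action of $h_0^{-1}$ on the height of $h_0(D)$. On rectangular components of $V$ and on corner rectangles, $(x,y)$ are product coordinates.

Now consider a boundary polygon of a non-rectangular component. For each corner $(v,s)$ take the quadrant $[0,w_v]\times[0,w_s]$. Glue the two quadrants belonging to a vertical side along $y=0$, and the two belonging to a horizontal side along $x=0$. Delete the origin. The result is a half-open annulus, with analytic charts $(\pm x,\pm y)$ across the axes.

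Put $r=\max(x,y)$ on each quadrant. Identify $\{r\ge1\}$ with the union of the bands along the polygon. On corner rectangles use $(x,y)$. On a side rectangle one coordinate is already defined, and for the other we parametrize its level chords affinely by $[-1,1]$. Extend this identification so that $\{0<r\le1\}$ becomes a collar in the nucleus, using disjoint collars for different polygons. Write
$$\Omega_\delta=N\setminus\{r\ge\delta\}.$$

### Step 3: the map

On each rectangular $D\in\mathcal D$ define
$$h_1(x,y)=(\xi_D(x),\ \eta_D^{-1}(y)).$$
On the coordinatized part of each non-rectangular $D$ define
$$h_1(x,y)=(a(x),\ a^{-1}(y)),$$
permuting quadrants as $h_0$ permutes corners. Since $a$ is odd, $h_1$ is analytic in our charts.

In these charts $\Lambda_+$ is vertical and $\Lambda_-$ is horizontal. By (1) and its counterpart for $y$, the maps $h_1$ and $h_0$ agree on the corners of $D$, and they send each component of $\Gamma_\pm\cap D$ to the same arc.

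**Proposition 6.** *There is a homeomorphism $h$, isotopic to $h_0$ by a compactly supported isotopy, that equals $h_1$ on $V(n,n+1)\setminus\Omega_{1/10}$. It preserves $\Lambda_\pm$ and $N$, and permutes the sets $W_i^\pm$ as $h_0$ does.*

*Proof.* Fix $D\in\mathcal D$, and put $\Phi=h_0^{-1}h_1$ on $D\setminus\Omega_{1/10}$. This map preserves each component of $\Gamma_\pm\cap D$. It preserves each side $\sigma$ of $D$, and fixes the endpoints of $\sigma$ and all points where the transverse lamination meets $\sigma$.

Outside each side $\sigma$ attach a thin geodesic quadrilateral whose lateral edges prolong the adjacent sides of $D$. Juncture components are isolated, so the lamination containing $\sigma$ meets this flap only in $\sigma$. By (S3), the flap is a product $\sigma\times[0,1]$ in which the other lamination is a union of fibers. Extend $\Phi$ over the flap by
$$(u,t)\mapsto\big((1-t)\Phi(u)+tu,\ t\big),$$
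and by the identity outside $D$ and its flaps. The extension preserves every leaf of $\Gamma_\pm$.

Let $D^+$ be a regular neighborhood of $D$ containing the flaps. The sets $D^+$ can be taken disjoint.

If $D$ is a rectangle, then $\Phi|D^+$ is isotopic to the identity rel boundary, by the Alexander trick. Otherwise, $\Phi$ embeds the collars $D^+\setminus\Omega_{1/10}$ in $D^+$, and it is the identity on their outer boundary. By uniqueness of collars, it extends to a homeomorphism of $D^+$ isotopic to the identity rel boundary. This last extension takes place in $O$, which misses $\Gamma_\pm$.

Do this for every $D$. The resulting $\Phi$ preserves $\Lambda_\pm$, $N$ and every $W_i^\pm$. Take $h=h_0\Phi$. ∎

In particular, $h$ is a Handel–Miller representative, and it has the same sets $U_\pm$ and $I$ as $h_0$.

## 6. Proofs of Theorems A and B

*Proof of Theorem A.* Take $h$ from Proposition 6. We first construct an invariant analytic structure on $L$. If $N$ is empty, then $h$ is analytic near $I$ in the model charts, and Lemma 2 gives the structure.

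Suppose $N$ is nonempty. The points $(0,\frac12)$ in the collars are hyperbolic periodic sinks, and the points $(\frac12,0)$ are hyperbolic periodic sources. Let $Z$ be this finite set. Deleting $Z$ will separate the dynamics near the laminations from the dynamics deep inside the nuclei.

Let $\delta\le\frac14$, and suppose $h=h_1$ on $\{r\ge\delta\}\cap N$. Then:

$(*)$ *Every point with $\delta\le r<1$ outside the squares $[\frac12,1]^2$ tends to $Z$ in forward or backward time.*

Indeed, if $x<\frac12$ and $y\ge\delta$, the forward orbit stays in $\{y\ge\delta\}$ and tends to the sinks. In all remaining cases $y<\frac12$ and $x\ge\delta$. Then the backward orbit stays in $\{x\ge\delta\}$ and tends to the sources.

Give $O$ a smooth structure that agrees with the model on $\{r>1/20\}$, and choose any compatible analytic structure $\mathcal A'$. By (S1), after an isotopy supported in $\Omega_{1/8}$, the map $h|O$ is a diffeomorphism and is a product near $\partial L$. By (S2) and a cutoff, an arbitrarily $C^1$-small isotopy supported in $\Omega_{1/4}$ makes $h$ analytic for $\mathcal A'$ near $\overline{\Omega_{1/8}}$.

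Before this perturbation, $(*)$ put the compact set $\{\frac18\le r\le\frac14\}$ in the basins of $Z$. This persists if the perturbation is small. Also $(*)$ still holds for $\delta=\frac14$.

Now $h$ is endperiodic on $S=L\setminus Z$. The set of points with relatively compact orbit in $S$ is the disjoint union of two compact invariant sets,
$$J_{\rm out}=(I\setminus O)\cup\bigcup[\tfrac12,1]^2\qquad\text{and}\qquad J_{\rm in}\subset\Omega_{1/8}.$$
Use the model structure near $J_{\rm out}$ and $\mathcal A'$ near $J_{\rm in}$. Lemma 2 gives an invariant analytic structure on $S$, and Lemma 3 extends it over $Z$.

In both cases we have an invariant analytic structure on $L$ that agrees with the model near $I\setminus O$. The backward orbit of a point of $\Lambda_+$ accumulates on $I\cap\Lambda_+\subset I\setminus O$. The same holds for forward orbits in $\Lambda_-$. So the iterates of small model charts are analytic bilaminated charts covering both laminations.

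At each point of $K$, the derivative of $h$ is diagonal in the model charts. Its first entry is some $\pm\xi_E'$, and its second is the reciprocal of the derivative of one of the analogous contractions for $y$. Hence $K$ is uniformly hyperbolic.

Finally, by (S2) the identity of $L$ is isotopic to an analytic isomorphism $\psi$ from our structure to the given one. Then $\psi h\psi^{-1}$ and $(\psi\Lambda_+,\psi\Lambda_-)$ are as required. ∎

*Proof of Theorem B.* (a) All bands are now rectangular components of $V$, and the edges are the elements of $\mathcal D$. We change the choices in Step 1.

Let $A_{RR'}$ be the number of edges from $R'$ to $R$. Let $\nu_R$ be the number of components of $R\setminus\bigcup_Dh_0(D)$. By Lemma 5(c), the series
$$w=\sum_{k\ge0}\lambda^{-k}A^k\nu$$
converges, and $w=\lambda^{-1}Aw+\nu$. We have $\nu_R=0$ only when $R$ is the image of a full edge. No cycle consists of full edges, so every $w_R$ is positive.

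We can therefore divide $[0,w_R]$, in the required order, into one interval of length $w_{R'}/\lambda$ for each edge from $R'$ to $R$, and $\nu_R$ gaps of length $1$. Every $\xi_D$ then has slope $\pm1/\lambda$. Do the same for $y$, using the transposed matrix.

Now $h_1$ has the stated form and preserves $|dx\,dy|$. Proceed as for Theorem A, applying Lemma 2 with this density.

(b) Let $h'$ be a Handel–Miller representative. After conjugating, it preserves $\Lambda_\pm$. By symmetry we may assume that $P=L\setminus\overline{U_+}$ is nonempty.

The set $U_+$ is the union of the components of $L\setminus\Lambda_-$ that contain a neighborhood of a positive end. So $P$ is $h'$-invariant. It misses $W^+$, and it is unbounded because its frontier contains a leaf.

Hence $P$ contains a small wandering open disc near a negative end. The forward iterates of this disc are disjoint and miss $W^+$. They eventually stay outside a fixed neighborhood of the negative ends. So they lie in a compact set, and any locally finite invariant measure vanishes on the disc. ∎

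## 7. The geodesic model: proof of Theorem C

By (H3) and symmetry, it suffices to treat $h_0^{-1}|K$ and $\Lambda_+$.

If $\gamma$ is a unit-speed geodesic in the hyperbolic plane and $\gamma^*$ is a disjoint geodesic, put
$$\delta(t)=\sinh\operatorname{dist}(\gamma(t),\gamma^*).$$
Then $\delta''=\delta$. If the two geodesics are not asymptotic, $\delta$ is a positive multiple of $\cosh(t-\mu)$ for some $\mu$.

**A horseshoe.** Fix $1<\theta<\lambda(f)$. By Lemma 5(c), some band $B$ has $k\ge\max(3,\theta^p)$ closed paths of some length $p$. They give disjoint horizontal strips $H_1,\dots,H_k$ of $B$, listed from bottom to top. The map $g=h_0^p$ sends them onto disjoint vertical strips of $B$.

By Lemma 5(a), there is a chord $P$ of $\Lambda_+$ with $g(P\cap H_2)=P$. Let $\gamma$ be its leaf. Put
$$Q_1=g(P\cap H_1),\qquad Q_{j+1}=g(Q_j\cap H_2).$$
These are distinct chords on $\gamma$, and they converge to $P$.

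Each of $g^j(H_1)$ and $g^j(H_3)$ contains $k^{j-1}$ disjoint vertical strips of $B$. Thus:

$(**)$ *The rectangle $g^j(B)$, and with it the arc $g^j(P)\supset P$, crosses $B$ at least $k^{j-1}$ times on each side of $P$.*

Let $c>0$ be a lower bound for the lengths of vertical chords of $B$.

### Part (a)

Choose $z\in P\cap K$ with $g^jz\in H_2$ for all $j\ge0$. Let $z'\in Q_1$ lie on the same chord of $\Lambda_-$ in $B$.

Lift the rectangle $g^j(B)$, and consider the lifted leaves of $\Lambda_+$ through $g^jz$ and $g^jz'$. Put time $0$ at $g^jz$. By $(**)$, these leaves cross common lifts of $B$ at distance at least $ck^{j-1}$ from time $0$ in both directions. There $\delta$ is bounded independently of $j$. Since $\delta''=\delta$, we get $\delta(0)\le C\exp(-ck^{j-1})$.

The angle between the laminations is bounded below on $K$. So, after enlarging $C$,
$$d(g^jz,g^jz')\le C\exp(-ck^{j-1}).$$

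Suppose $h_0^{-1}|K$ is $\alpha$-Hölder with constant $C_1\ge1$, where $\alpha>1/\lambda(f)$. We may assume $\alpha<1$, and we take $\theta>1/\alpha$. Iterating the Hölder inequality $pj$ times gives
$$d(z,z')\le C_1^{1/(1-\alpha)}\big(C\exp(-ck^{j-1})\big)^{\alpha^{pj}}.$$
Since $k\alpha^p>1$, the right side tends to $0$. This contradicts $z\neq z'$. ∎

### Part (b)

**Step 1: $\gamma$ returns often to a compact set.** Let $\mathcal B$ be the union of the vertical bands that meet $I$. Call the chords of $\Lambda_+$ in $\mathcal B$ *plaques*. Call the arcs of leaves between consecutive plaques *excursions*.

A band in $\mathcal B$ meets both $U_+$ and $I$, so it contains a chord of $\Lambda_-$. Hence every plaque meets $K$. By Lemma 5(a), every plaque lies in the image of a plaque. It follows also that the image of every plaque contains a plaque.

The closure of $\Lambda_+\setminus\mathcal B$ lies in $U_+$, and its part outside $W^+$ is relatively compact. So it lies in some $W_j^+$. Replace all bands, and the horseshoe, by their images under a high power of $h_0$. Then $f$ is an isometry near every excursion.

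Plaques and their images have bounded length. So an excursion $e$ either has bounded length, or is the union of $h_0(e')$, for an excursion $e'$, and two arcs of bounded length.

The geodesic arc $h_0(e')$ is homotopic to $f(e')$. Corresponding lifts have endpoints at bounded distance, because the endpoints of $e'$ lie in the compact set $\mathcal B$. Hence $|e|\le|e'|+C$. By induction, excursions in $h_0^m(P)$ have length $O(m)$.

Parametrize $\gamma$ by arclength with $\gamma(0)\in P$. By $(**)$, if $\gamma(t)\notin\mathcal B$ and $|t|$ is large, then $\gamma(t)$ lies in an excursion of length $O(\log|t|)$. Therefore:

$(\dagger)$ *For large $|T|$, the leaf $\gamma$ visits $\mathcal B$ at some time between $T$ and $2T$.*

**Step 2: a consequence of $C^1$ regularity.** Assume that $\Lambda_+$ is $C^1$. Let $\zeta_i\to\zeta$ be unit vectors tangent to lifted leaves. For each $i$ choose a second lifted leaf, and let $\delta_i$ be the corresponding function along the geodesic with initial vector $\zeta_i$. Suppose $\delta_i(0)\to0$.

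Then $\delta_i(1)/\delta_i(0)$ converges to a number $\rho(\zeta)$ that depends only on $\zeta$. Indeed, in a $C^1$ chart with transverse coordinate $u$, the distance from a point at level $u_1$ to a nearby level $u_2$ is
$$(1+o(1))\,|u_1-u_2|/|\nabla u|.$$
So the ratio of the values of $\delta_i$ at the ends of a segment in one chart converges. Multiplying along a fixed finite chain of charts proves the claim.

By a diagonal argument, $\rho$ is continuous where it is defined. It descends to vectors on $L$. Passing to subsequences then gives:

$(\ddagger)$ *If the $\zeta_i$ lie over a compact subset of $L$, each $\rho(\zeta_i)$ is defined, and $\delta_i(0)\to0$, then $\delta_i(1)/\delta_i(0)-\rho(\zeta_i)\to0$.*

**Step 3: the contradiction.** In one lift of $B$, let $\tilde\gamma$ and $\tilde\gamma_j$ be the lifted leaves through $P$ and $Q_j$.

These leaves are not asymptotic. The chord $Q_{j+2}$ lies strictly between $P$ and $Q_j$, and hence so does a chord of a negative juncture. If the leaves shared an ideal endpoint, the lifted juncture component would be trapped between them and would share it too. That component would be a closed geodesic in $U_-$ on which $\gamma$ accumulates, which is impossible.

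So the function $\delta_j$ for the pair $(\tilde\gamma,\tilde\gamma_j)$ is a multiple of $\cosh(t-\mu_j)$, and $\delta_j(0)\to0$. Pass to a subsequence with $\mu_j\to\mu\in[-\infty,\infty]$. Put
$$F(u)=\frac{\cosh(u+1)}{\cosh u},$$
which increases strictly from $e^{-1}$ to $e$. Step 2 gives
$$\rho(\pm\dot\gamma(t))=F(\pm(t-\mu))\qquad\text{for all }t.$$

Suppose $\mu$ is finite. Since the $Q_j$ lie on $\gamma$ and converge to $P$, there are times with $|t_j|\to\infty$ and signs such that $\pm\dot\gamma(t_j)\to\dot\gamma(0)$. Continuity forces $\rho(\dot\gamma(0))\in\{e,e^{-1}\}$. But $\rho(\dot\gamma(0))=F(-\mu)$ lies strictly between these values.

Suppose $\mu$ is infinite. Reversing $\gamma$ if necessary, we may take $\mu=-\infty$, so $\rho(\dot\gamma(t))=e$ for all $t$. By $(\dagger)$ there are $t_j\in[2\mu_j,\mu_j]$ with $\gamma(t_j)\in\mathcal B$. Then $\delta_j(t_j)\le\delta_j(0)\to0$, while
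$$\delta_j(t_j+1)/\delta_j(t_j)=F(t_j-\mu_j)\le\cosh1<e.$$
This contradicts $(\ddagger)$. ∎

## 8. Transfer: proof of Theorem D

Let $U_\pm$ and $I$ now refer to $h$. The compactified mapping torus is
$$M=\big((L\times\mathbb R)\cup(U_+\times\{+\infty\})\cup(U_-\times\{-\infty\})\big)\big/\,(z,t)\sim(hz,t-1).$$
Write $\partial_\pm M$ for the parts at $t=\pm\infty$, and $M^\circ$ for their complement. Near $\partial_\pm M$ use the coordinate $\tau=e^{\mp t}$. The identification is analytic in these charts, and so are $\mathcal F=\{t=\text{const}\}$ and $\mathcal L=\{z=\text{const}\}$.

Let $X$ be a smooth nonvanishing vector field on $M$ directing $\mathcal L$, with $dt(X)>0$ on $M^\circ$. Let $\pi:M^\circ\to\mathbb R/\mathbb Z$ be the fibration defining $\mathcal F'$, oriented so that $d\pi(X)>0$. Let $\mathcal I$ be the suspension of $I$, which is compact. Choose $\varepsilon>0$ with $(d\pi-\varepsilon\,dt)(X)>0$ on $\mathcal I$.

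By the analytic de Rham theorem, the class of $d\pi-\varepsilon\,dt$ has a closed analytic representative $\kappa$ on $M$. Cutting off a primitive of the difference gives a smooth function $u$ on $M$ with $(\kappa+du)(X)>0$ on an open neighborhood $G$ of $\mathcal I$.

Let $s_\pm\in[0,\infty]$ be the time needed to reach $\partial_\pm M$ along $\pm X$. Choose $T$ so that $\{s_+\ge T,\ s_-\ge T\}\subset G$. Choose a smooth function $\phi$ that has $\phi'>0$ on $[0,T)$ and is constant on $[T,\infty]$. Then $v=\phi(s_-)-\phi(s_+)$ is smooth, with $Xv\ge0$ everywhere and $Xv>0$ outside $G$.

For large $C$, the form $\kappa+d(u+Cv)$ is therefore positive on $X$ throughout $M$. Replace $u+Cv$ by a $C^1$-close analytic function $u_1$, and put
$$\beta=\kappa+du_1+\varepsilon\,dt.$$
This form is closed and analytic on $M^\circ$, is cohomologous to $d\pi$, and satisfies $\beta(X)>\varepsilon\,dt(X)$. So $X/\beta(X)$ is complete on $M^\circ$, and $\beta$ defines a fibration over the circle.

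Near $\partial_\pm M$ we have
$$\tau\beta=\tau(\kappa+du_1)\mp\varepsilon\,d\tau.$$
Hence $\ker\beta$ extends to an analytic depth one foliation $\mathcal F''$ of $M$ transverse to $\mathcal L$.

Every leaf of $\mathcal F''$ meets a flow line from $\partial_-M$ to $\partial_+M$, so $\mathcal F''$ is taut. It has no Reeb annuli in the transverse boundary, because interior leaves have no holonomy and each annular component of that boundary runs from $\partial_-M$ to $\partial_+M$.

By the Transfer Theorem, the monodromy of $\mathcal F''$ is Handel–Miller. Local projections along $\mathcal L$ between noncompact leaves of $\mathcal F$ and $\mathcal F''$ are analytic diffeomorphisms, and so is the first return map. They carry over the analytic bilaminated charts. An $h$-invariant density is invariant under the holonomy of $\mathcal L$, so it carries over as well. ∎
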